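\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Coarse copies of abelian groups]{Groups and homogeneous metric spaces coarsely isomorphic to abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a countable group is coarsely equivalent (or coarsely isomorphic) to an abelian group if and only if the quasi-centralizer of each of its finitely generated subgroups has finite index. This solves a problem of Banakh, Higes and Zarichnyi. We classify all such groups up to coarse isomorphism. Both results come from theorems on homogeneous metric spaces in which amenability is not assumed. We also classify abelian groups of arbitrary cardinality, and show that the criterion fails for groups of cardinality $\w_1$.
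\end{abstract}

\maketitle

\section{Introduction}

Banakh, Cencelj, Repov\v s and Zarichnyi \cite{BCRZ} decided when two groups are coarsely isomorphic, assuming that both are countable and locally finite-by-abelian. Here we extend their classification to all countable groups that are coarsely equivalent to abelian groups, and we identify these groups algebraically. For abelian groups we also remove countability. The results on groups are Theorems~\ref{t:char}--\ref{t:many} in the first subsection below. The second subsection contains Theorems~\ref{t:mchar} and \ref{t:mclass} on metric spaces. The proofs are completed in Sections~\ref{s:metric}--\ref{s:many}.

\subsection{Coarse classification of groups}

A set of pairs $(x,y)$ in a metric space is {\em controlled} if the distances $d(x,y)$ are bounded. A set of pairs in a group is {\em controlled} if the elements $x^{-1}y$ form a finite set. The two notions agree for a countable group with a left-invariant metric whose balls are finite. A map is {\em coarse} if it sends controlled sets to controlled sets. Maps $f,f'$ are {\em close} if the pairs $(f(x),f'(x))$ form a controlled set. Given coarse maps $f:X\to Y$ and $h:Y\to X$, we say that
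\begin{itemize}
\item $X$ is a {\em coarse retract} of $Y$ if $h\circ f$ is close to the identity;
\item $X$ and $Y$ are {\em coarsely equivalent} if $h\circ f$ and $f\circ h$ are close to the identities;
\item $X$ and $Y$ are {\em coarsely isomorphic}, written $X\cong Y$, if $h=f^{-1}$.
\end{itemize}

We write $A^{(\kappa)}$ for the direct sum of $\kappa$ copies of $A$, and $v_p(k)$ for the exponent of a prime $p$ in $k\in\IN$. The {\em free rank} $r_0(G)$ is the supremum of the ranks of free abelian subgroups of $G$. A subgroup $H\subset G$ has {\em locally finite index} if it has finite index in $\langle H\cup F\rangle$ for each finite $F\subset G$. For countable $G$, its {\em factorizing function} is defined on primes by
$$\phi_{G/H}(p)=\sup\{v_p([E:H]):H\le E\le G,\ [E:H]<\w\}\le\w .$$
For cardinal-valued functions on the primes, $\phi=^*\psi$ means that $\phi$ and $\psi$ differ at only finitely many primes, and that both are finite at those primes. We put $\IZ_\phi=\bigoplus_p\IZ_p^{(\phi(p))}$, where $\IZ_k=\IZ/k\IZ$.

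A group is {\em locally finite-by-abelian} if its finitely generated subgroups have finite commutator subgroups. The following two classifications are known; for locally finite groups the second goes back to Protasov \cite{Pr}. We shall use them only for abelian groups.

\begin{theorem}[\cite{BHZ}]\label{t:BHZ}
For countable locally finite-by-abelian groups, the free rank and the property of being finitely generated form a complete set of invariants of coarse equivalence.
\end{theorem}

\begin{theorem}[\cite{BCRZ}]\label{t:BCRZ}
For $i=1,2$ let $G_i$ be a countable locally finite-by-abelian group, and let $H_i\subset G_i$ be a subgroup of locally finite index with the least possible number of generators. Then $G_1\cong G_2$ exactly when $G_1,G_2$ have the same free rank $r$ and
$$r=\w,\quad\mbox{or}\quad r=0\mbox{ and }\phi_{G_1/H_1}=\phi_{G_2/H_2},\quad\mbox{or}\quad 0<r<\w\mbox{ and }\phi_{G_1/H_1}=^*\phi_{G_2/H_2}.$$
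\end{theorem}

Problem~1 of Banakh, Higes and Zarichnyi \cite{BHZ} asks which countable groups are coarsely equivalent, or coarsely isomorphic, to abelian groups. They showed that abelian-by-finite and locally finite-by-abelian groups are. Conversely, they proved that a countable group coarsely equivalent to an abelian group is locally nilpotent-by-finite. They proved it to be locally abelian-by-finite under the extra hypothesis that it is exhausted by a sequence of finitely generated subgroups, each undistorted in the next.

Our answer uses a notion from \cite{BHZ}. The {\em quasi-centralizer} of a subgroup $H\subset G$ is the subgroup
$$Q(H)=\{g\in G:\mbox{the set $\{h^{-1}gh:h\in H\}$ is finite}\}.$$
We say that $G$ has {\em large quasi-centralizers} if $Q(H)$ has finite index in $G$ for every finitely generated subgroup $H$. The locally finite-by-abelian groups are those for which this index is always $1$, see \cite{BHZ}.

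\begin{theorem}\label{t:char}
For a countable group $G$ the following conditions are equivalent:
\begin{enumerate}
\item $G$ is coarsely isomorphic to an abelian group;
\item $G$ is coarsely equivalent to an abelian group;
\item $G$ is a coarse retract of an abelian group;
\item $G$ has large quasi-centralizers.
\end{enumerate}
Every such group is locally abelian-by-finite.
\end{theorem}

If such a group has finite free rank, then it contains a finitely generated subgroup of locally finite index. We call any such subgroup a {\em base subgroup}, except that for free rank $0$ only the trivial subgroup is called a base subgroup. In the next theorem nothing is assumed about the structure of $G_2$.

\begin{theorem}\label{t:class}
Let $G_1,G_2$ be countable groups, and suppose that $G_1$ has large quasi-centralizers. Then $G_1\cong G_2$ if and only if $G_2$ has large quasi-centralizers, the two groups have the same free rank $r$, and one of the following holds:
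\begin{enumerate}
\item $r=\w$;
\item $r=0$ and $\phi_{G_1/H_1}=\phi_{G_2/H_2}$;
\item $0<r<\w$ and $\phi_{G_1/H_1}=^*\phi_{G_2/H_2}$.
\end{enumerate}
Here $H_i$ is an arbitrary base subgroup of $G_i$. The groups are coarsely equivalent if and only if $G_2$ has large quasi-centralizers, the free ranks agree, and both or neither of the groups is finitely generated.
\end{theorem}

Now let $A$ be an abelian group of any cardinality. Fix a free abelian subgroup $F_A$ such that $A/F_A$ is a torsion group. Let $\phi_A(p)$ be the composition length of the $p$-component of $A/F_A$ if this component is finite, and its cardinality otherwise. For countable $A$ this is $\phi_{A/F_A}(p)$.

\begin{theorem}\label{t:ab}
Abelian groups $A,B$ are coarsely isomorphic if and only if they have the same free rank $r$ and one of the following holds:
\begin{enumerate}
\item $r\ge\w$ and $\max\{r,\phi_A(p)\}=\max\{r,\phi_B(p)\}$ for all primes $p$;
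\item $r=0$ and $\phi_A=\phi_B$;
\item $0<r<\w$ and $\phi_A=^*\phi_B$.
\end{enumerate}
They are coarsely equivalent if and only if they have the same free rank $r$, both or neither is finitely generated, and $\max\{\w,r,\phi_A(p)\}=\max\{\w,r,\phi_B(p)\}$ for all primes $p$.
\end{theorem}

For example, $\IZ_2^{(\w_1)}$ and $\IZ_3^{(\w_1)}$ are not coarsely equivalent, although $\IZ_2^{(\w)}$ and $\IZ_3^{(\w)}$ are. The closest earlier result on uncountable abelian groups is due to Protasov and Slobodianiuk \cite{PS}. They replace finite sets by sets of cardinality less than an uncountable cardinal, and show that abelian groups of equal cardinality then become indistinguishable.

Countability cannot be dropped from Theorem~\ref{t:char}, even for locally finite groups, where $Q(H)=G$ for every finitely generated $H$.

\begin{theorem}\label{t:many}
There are $2^{\w_1}$ pairwise coarsely inequivalent locally finite groups of cardinality $\w_1$, each nilpotent of class $2$, none of which is coarsely equivalent to an abelian group.
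\end{theorem}

We do not obtain a criterion that covers all uncountable non-abelian groups.

\subsection{Coarse classification of homogeneous metric spaces}

A metric space is {\em homogeneous} if its isometry group is transitive, and {\em boundedly-finite} if its balls are finite. Its {\em $\e$-components} are the components of the graph joining points at distance at most $\e$. A subset is {\em large scale connected} if it has a single $\e$-component for some $\e$.

Call a homogeneous space $X$ {\em almost shift-homogeneous} if, for each large scale connected set $C\subset X$, the isometries $\gamma$ of $X$ with $\sup_{x\in C}d(\gamma x,x)<\infty$ form a group with finitely many orbits on $X$. This class contains the {\em shift-homogeneous} spaces of \cite{BCRZ}, in which the isometries having this property for all $C$ at once act transitively.

\begin{theorem}\label{t:mchar}
For a boundedly-finite homogeneous metric space $X$ the following conditions are equivalent:
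\begin{enumerate}
\item $X$ is coarsely isomorphic to an abelian group;
\item $X$ is coarsely equivalent to an abelian group;
\item $X$ is a coarse retract of an abelian group;
\item $X$ is almost shift-homogeneous.
\end{enumerate}
\end{theorem}

Suppose that for some $\e\ge0$ all $\delta$-components of $X$ with $\delta\ge\e$ are finite unions of $\e$-components. There is a least such $\e$, because the distances in $X$ form a closed discrete set; it is the {\em factorizing step} $s(X)$ of \cite{BCRZ}. The {\em factorizing function} $\phi_X(p)$ is the supremum of $v_p(k)$, where $k$ runs over the numbers of $s(X)$-components in the $\delta$-components, $\delta\ge s(X)$.

\begin{theorem}\label{t:mclass}
Let $X$ be a boundedly-finite almost shift-homogeneous metric space of asymptotic dimension $r$. If $r$ is infinite, then $X\cong\IZ^{(\w)}$. Otherwise $s(X)$ exists and $X\cong\IZ^r\times\IZ_{\phi_X}$.

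Consequently, two such spaces $X,Y$ are coarsely isomorphic if and only if they have the same asymptotic dimension $r$ and either $r$ is infinite, or $r=0$ and $\phi_X=\phi_Y$, or $0<r<\w$ and $\phi_X=^*\phi_Y$.
\end{theorem}

Theorem~1.5 of \cite{BCRZ} treats amenable shift-homogeneous spaces, and reduces their comparison to a comparison of their $s(X)$-components. Theorem~\ref{t:mclass} needs no amenability and gives numerical invariants. The prototype of its large scale connected case is Trofimov's theorem \cite{Tr1} on graphs with a transitive group of bounded automorphisms.

\section{Isometry groups of homogeneous metric spaces}\label{s:iso}

In Sections~\ref{s:iso}--\ref{s:metric}, $X$ is a boundedly-finite homogeneous metric space with a base point $\theta$. We fix a transitive subgroup $\Gamma\subset\Iso(X)$ that is closed in the topology of pointwise convergence. The two cases we need are $\Gamma=\Iso(X)$, and a countable discrete group acting on itself by left translations.

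The group $\Gamma$ is totally disconnected and locally compact. The stabilizer $U$ of $\theta$ is compact and open, and a set $K\subset\Gamma$ is relatively compact exactly when $K\theta$ is finite.

For $n\in\w$ let $X_n$ be the $n$-component of $\theta$, and let $\rho_n$ be the path metric of the graph joining its points at distance at most $n$. The stabilizer $\Gamma_n=\{\gamma:\gamma\theta\in X_n\}$ of $X_n$ is an open subgroup, and $\Gamma=\bigcup_n\Gamma_n$. The compact set $\{\gamma:d(\gamma\theta,\theta)\le n\}$ generates $\Gamma_n$, and the corresponding word length of $\gamma$ is $\rho_n(\gamma\theta,\theta)$ up to an error of $1$. Put
$$Q_n=\{\gamma\in\Gamma:\textstyle\sup_{x\in X_n}d(\gamma x,x)<\infty\}.$$
This is a subgroup of $\Gamma$. Since $d(\gamma\delta\theta,\delta\theta)=d(\delta^{-1}\gamma\delta\theta,\theta)$, we have
\begin{equation}\label{e:Q}
\gamma\in Q_n\iff\{\delta^{-1}\gamma\delta:\delta\in\Gamma_n\}\mbox{ is relatively compact}.
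\end{equation}

We quote two structure theorems. The first is Gromov's theorem \cite{Gr} as extended by Trofimov \cite{Tr2} and Losert \cite{Lo}.

\begin{theorem}\label{t:growth}
A compactly generated totally disconnected locally compact group of polynomial growth has a compact open normal subgroup whose quotient is finitely generated and nilpotent-by-finite.
\end{theorem}

The first assertion of the next theorem is due to Trofimov \cite{Tr1} and M\"oller \cite{Mo}, and the second to Grosser and Moskowitz \cite{GM}.

\begin{theorem}\label{t:FC}
In a compactly generated totally disconnected locally compact group, the elements with relatively compact conjugacy classes form a closed subgroup. If this subgroup is the whole group, then the commutator subgroup is relatively compact.
\end{theorem}

\begin{proposition}\label{p:orbits}
If $Q_n$ has finitely many orbits on $X$, then $(X_n,\rho_n)$ has polynomial growth and $Q_n$ has finite index in $\Gamma$.
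\end{proposition}

\begin{proof}
By \eqref{e:Q} and Theorem~\ref{t:FC}, the subgroup $B=Q_n\cap\Gamma_n$ is closed. An isometry in $\Gamma$ that sends one point of $X_n$ into $X_n$ belongs to $\Gamma_n$, so $B$ has finitely many orbits on $X_n$. Hence $B$ is cocompact in $\Gamma_n$ and is compactly generated. By Theorem~\ref{t:FC} again, $B$ is abelian modulo a compact normal subgroup. It therefore has a compact open normal subgroup with a finitely generated abelian quotient. By the \v Svarc--Milnor lemma, $(X_n,\rho_n)$ is quasi-isometric to this quotient and has polynomial growth.

Theorem~\ref{t:growth} now gives a compact open normal subgroup of $\Gamma_n$. It lies in $Q_n$ by \eqref{e:Q}, so $Q_n$ is open. Finiteness of the number of orbits means that $\Gamma=Q_nK$ for a compact set $K$. Thus $Q_n$ has finite index.
\end{proof}

\section{The Lie algebra of a homogeneous space}\label{s:lie}

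In this section we assume that every graph $(X_n,\rho_n)$ has polynomial growth. By Theorem~\ref{t:growth} there are normal subgroups $T_n\subset P_n$ of $\Gamma_n$ such that $T_n$ is compact and open, $P_n$ has finite index, and $N_n=P_n/T_n$ is a finitely generated torsion-free nilpotent group.

Let $\fg_n$ be the rational Mal'cev Lie algebra of $N_n$, see \cite[Ch.~6]{Se}. It is nilpotent and finite-dimensional. The logarithm $N_n\to\fg_n$ is injective, its image spans $\fg_n$, and it turns the product into the Baker--Campbell--Hausdorff product. An inclusion of such groups induces an inclusion of their Lie algebras, which is onto if the index is finite.

The subgroup $R=P_n\cap P_{n+1}$ has finite index in $P_n$. Both $R\cap T_n$ and $R\cap T_{n+1}$ consist of the elements of $R$ that generate relatively compact subgroups. So $R/(R\cap T_n)$ is at once a subgroup of finite index in $N_n$ and a subgroup of $N_{n+1}$. This gives an inclusion $\fg_n\subset\fg_{n+1}$ under which the two logarithms agree on $R$. Put $\fg=\bigcup_n\fg_n$, and define $\log:\Gamma\to\fg$ by
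$$\log\gamma=\tfrac1k\log(\gamma^kT_n)\qquad\mbox{whenever $k\in\IN$ and $\gamma^k\in P_n$}.$$
The result is independent of $k$ and $n$. The logarithms of the elements of any subgroup of finite index in $\Gamma_n$ span $\fg_n$.

Conjugation by $\gamma\in\Gamma_n$ induces an automorphism of $\fg_n$. These automorphisms are compatible as $n$ grows, and give an action $\Ad$ of $\Gamma$ on $\fg$ with
\begin{equation}\label{e:Ad}
\Ad(\gamma)\log\delta=\log(\gamma\delta\gamma^{-1}),\qquad \Ad(a)|\fg_n=\exp(\ad\log a)|\fg_n\ \mbox{ for }a\in P_n.
\end{equation}

\begin{lemma}\label{l:Ad}
Let $\gamma\in\Gamma$ and $n\in\w$.
\begin{enumerate}
\item $\gamma\in Q_n$ if and only if $\Ad(\gamma)$ fixes $\fg_n$ pointwise.
\item If $\gamma X_n$ lies in a bounded neighborhood of $X_m$, then $\Ad(\gamma)\fg_n\subset\fg_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $l\ge n$ with $\gamma\in\Gamma_l$. Let $C$ be the group of elements of $\Gamma_n$ that commute with $\gamma$ modulo $T_l$. By \eqref{e:Q}, $\gamma\in Q_n$ if and only if $C$ has finite index in $\Gamma_n$. If it has, then $\Ad(\gamma)$ fixes the set $\log(C\cap P_l)$, which spans $\fg_n$. Conversely, if $\Ad(\gamma)$ fixes $\fg_n$ pointwise, then $\Gamma_n\cap P_l\subset C$, because the logarithm is injective on $N_l$.

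(2) Let $\delta\in\Gamma_n$ and $\eta=\gamma\delta\gamma^{-1}$. The point $\eta^j\theta$ is at distance $d(\gamma^{-1}\theta,\theta)$ from $\gamma\delta^j\theta\in\gamma X_n$. So all powers of $\eta$ lie in $\Gamma_mK$ for a compact set $K$, and hence in finitely many right cosets of the open subgroup $\Gamma_m$. Some positive power of $\eta$ then lies in $\Gamma_m$, which gives $\Ad(\gamma)\log\delta=\log\eta\in\fg_m$.
\end{proof}

\section{Coarse retracts of abelian groups}\label{s:retract}

We need the fact that Lipschitz functions on a nilpotent group vary sublinearly along commutators. This phenomenon is familiar from Pansu's differentiation theorem \cite{Pa}. The proof below is the standard combination of Gromov's averaging trick with Guichardet's vanishing theorem \cite{Gu}; compare \cite{Sh} and \cite{CTV}.

\begin{lemma}\label{l:sub}
Let $N$ be a finitely generated nilpotent group with a word length $|\cdot|$, and let $F:N\to\IR^d$ be a Lipschitz map. For every $\e>0$ there is a constant $C$ such that
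$$\inf_{x\in N}\|F(xw)-F(x)\|\le\e|w|+C\qquad\mbox{for all }w\in[N,N].$$
\end{lemma}

\begin{proof}
A right-invariant mean on $N$ defines a semi-inner product on the bounded functions $N\to\IR^d$. Right translations give an orthogonal representation $\pi$ on the resulting Hilbert space. The map $c(w)=F(\,\cdot\,w)-F$ is a cocycle for $\pi$, and $\|c(w)\|$ is at least the infimum in the statement. The projection of $c$ to the invariant vectors is a homomorphism, so it vanishes on $[N,N]$.

It is therefore enough to prove the following: if $\pi$ has no nonzero invariant vectors, then every cocycle satisfies $\|c(w)\|\le\e|w|+C_\e$ for all $w\in N$ and $\e>0$. We use induction on the length of a central series with cyclic factors; for the trivial group the space is zero. Let $z$ generate the lowest term of the series. Since $z$ is central,
\begin{equation}\label{e:z}
(1-\pi(z^j))c(w)=(1-\pi(w))c(z^j)\qquad(j\in\IN).
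\end{equation}
The space of $z$-fixed vectors and its orthogonal complement are invariant, and we treat them separately.

On the first space, \eqref{e:z} shows that $c(z)$ is an invariant vector. So $c(z)=0$, the cocycle factors through $N/\langle z\rangle$, and the inductive hypothesis applies.

On the second space, the operators $M_k=\frac1k\sum_{j=1}^k\pi(z^j)$ tend strongly to $0$ by the mean ergodic theorem. Averaging \eqref{e:z} gives $c(w)=(1-\pi(w))u_k+M_kc(w)$ for some vector $u_k$. The map $M_kc$ is a cocycle, and for large $k$ its values on the generators have norm at most $\e$. Hence $\|c(w)\|\le2\|u_k\|+\e|w|$.
\end{proof}

\begin{theorem}\label{t:nec}
If $X$ is a coarse retract of an abelian group, then every subgroup $Q_n$ has finite index in $\Gamma$.
\end{theorem}

\begin{proof}
Let $A$ be abelian, and let $f:X\to A$ and $h:A\to X$ be coarse maps with $h\circ f$ close to the identity. After a translation of $A$ we may assume that $f(\theta)=0$. For each $n$, let $A_n$ be the subgroup generated by the finite symmetric set
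$$\Delta_n=\{f(x)-f(x'):d(x,x')\le n\}.$$
Choose $m=m(n)\ge n$ such that $d(hf(x),x)\le m$ and $d(h(y+a),h(y))\le m$ for all $x\in X$, $y\in A$ and $a\in\Delta_n$. Then $f(X_n)\subset A_n$, $h(A_n)\subset X_m$, and
\begin{equation}\label{e:lip}
\rho_m(x,x')\le2+|f(x)-f(x')|\qquad(x,x'\in X_n),
\end{equation}
where $|\cdot|$ is the word length of $A_n$ with respect to $\Delta_n$.

The map $f:(X_n,\rho_n)\to A_n$ is Lipschitz, and its fibers have uniformly bounded cardinality. So $(X_n,\rho_n)$ has polynomial growth, and Section~\ref{s:lie} applies. Write $\fg^1=\fg$ and $\fg^{j+1}=[\fg,\fg^j]$, and use the same notation for each $\fg_l$.

\begin{claim}\label{c:ideal}
The span $W_n$ of $\Ad(\Gamma)\fg_n$ is a finite-dimensional ideal of $\fg$.
\end{claim}

For $\gamma\in\Gamma$ we have $f(\gamma X_n)\subset f(\gamma\theta)+A_n$. Since $h$ is coarse and $A$ is abelian, $h(f(\gamma\theta)+A_n)$ lies in a bounded neighborhood of $h(A_n)\subset X_m$. So does $\gamma X_n$. As $m$ does not depend on $\gamma$, Lemma~\ref{l:Ad}(2) gives $W_n\subset\fg_m$. For $l\ge m$ and $a\in P_l$, the nilpotent operator $\ad\log a$ on $\fg_l$ is a polynomial in $\Ad(a)$ by \eqref{e:Ad}. It therefore preserves $W_n$, which proves the claim.

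\begin{claim}\label{c:comm}
$\fg^2=\fg^3$.
\end{claim}

It suffices to show that $[\log u,\log v]\in\fg_m^3$ for all $n$ and all $u,v\in P_n\cap P_m$, where $m=m(n)$. Put $w_k=[u^k,v^k]$. Let $q:A_n\to\IZ^d$ be the quotient by the finite torsion subgroup, and put $\tilde F(a)=qf(a\theta)$ for $a\in P_n$.

Since $f$ is coarse, $\tilde F(ab)-\tilde F(a)$ is bounded uniformly in $a$ when $b$ ranges over a compact subset of $P_n$. Composing $\tilde F$ with a section $N_n\to P_n$ therefore gives a Lipschitz map $F$ on $N_n$, and $F(aT_n)-\tilde F(a)$ is bounded. The word length of $w_kT_n$ is $O(k)$, so Lemma~\ref{l:sub} gives
$$\inf_{a\in P_n}\|\tilde F(aw_k)-\tilde F(a)\|=o(k).$$
Since $\rho_m(aw_k\theta,a\theta)=\rho_m(w_k\theta,\theta)$, inequality \eqref{e:lip} yields $\rho_m(w_k\theta,\theta)=o(k)$. The group $N_m$ has finite index in $\Gamma_m/T_m$, so the word length of $w_kT_m$ in $N_m$ is also $o(k)$.

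Now work in $\fg_m/\fg_m^3$ with any norm. There the Baker--Campbell--Hausdorff formula reads
$$\log(s_1\cdots s_l)=\sum_i\log s_i+\frac12\sum_{i<j}[\log s_i,\log s_j].$$
So an element of $N_m$ of word length $l$ has a logarithm of norm $O(l^2)$. On the other hand, $\log w_k=k^2[\log u,\log v]$ in this quotient. Thus $k^2[\log u,\log v]=o(k^2)$, and the claim follows.

\smallskip
By Claim~\ref{c:comm}, $\fg^2=\fg^j$ for all $j\ge2$. For $l\ge m(n)$, the space $W_n$ is an ideal of the nilpotent algebra $\fg_l$. Hence $[\fg_l^j,W_n]=0$ whenever $j>\dim W_n$. This bound is independent of $l$, so $[\fg^2,W_n]=0$. As $n$ is arbitrary, $\fg^3=0$. Therefore $\fg^2=0$, that is, $\fg$ is abelian.

By \eqref{e:Ad}, $P_l$ now acts trivially on $\fg_l$. So for $l\ge m(n)$ the image of $\Gamma_l$ in $GL(W_n)$ is finite. By Minkowski's theorem, the finite subgroups of the general linear group of a finite-dimensional rational space have bounded order. Hence the image of $\Gamma=\bigcup_l\Gamma_l$ in $GL(W_n)$ is finite. The kernel of this action lies in $Q_n$ by Lemma~\ref{l:Ad}(1).
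\end{proof}

\section{Factorization Theorem}\label{s:fact}

In this section we assume that every $Q_n$ has finite index in $\Gamma$, and we construct coordinates on $X$. The factorization theorems of \cite{BHZ} and \cite{BCRZ} obtain coordinates from translations of bounded displacement. We have too few such translations, and use affine actions of $\Gamma$ instead.

By Proposition~\ref{p:orbits} the algebra $\fg$ is defined, and by Lemma~\ref{l:Ad}(1) all orbits of $\Gamma$ in $\fg$ are finite. Every $a\in P_n$ has a positive power in $Q_n$, so \eqref{e:Ad} gives $\ad\log a=0$ on $\fg_n$. Thus $\fg$ is abelian and $P_n$ acts trivially on $\fg_n$. Moreover, $\log|P_n$ is a homomorphism with compact kernel $T_n$, and its image is a lattice in $\fg_n$. (A {\em lattice} in a rational vector space is a finitely generated spanning subgroup.) It follows that
\begin{equation}\label{e:index}
\begin{gathered}
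\mbox{if $R'\subset R$ are open subgroups of $P_n$ and $\log R'$, $\log R$}\\
\mbox{span the same subspace, then $[R:R']<\w$.}
\end{gathered}
\end{equation}

Call a subgroup $H$ {\em admissible} if $U\subset H\subset\Gamma_m$ for some $m$ and the span $W(H)$ of $\log H$ is $\Gamma$-invariant. The group $U$ is admissible, with $W(U)=0$. The sets $\gamma H\theta$, $\gamma\in\Gamma$, will be called {\em $H$-cells}. They partition $X$ and correspond bijectively to the cosets $\gamma H$.

\begin{lemma}\label{l:adm}
Each $\Gamma_n$ is contained in an admissible subgroup.
\end{lemma}

\begin{proof}
The span $W$ of $\Ad(\Gamma)\fg_n$ is finite-dimensional, so $W\subset\fg_m$ for some $m\ge n$. The subgroup $M=\{a\in P_m:\log a\in W\}$ is normal in $\Gamma_m$, and $\log M$ spans $W$. Since $M$ contains $\Gamma_n\cap P_m$, it has finite index in $H=\Gamma_nM$. Hence $W(H)=W$.
\end{proof}

\begin{lemma}\label{l:coord}
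Let $H\subset H'$ be admissible subgroups, and put $d=\dim W(H')-\dim W(H)$. There are $k\in\IN$ and a coarse map $y:X\to\IZ^d\times\IZ_k$ with $y(\theta)=0$ and the following properties.
\begin{enumerate}
\item The map $y$ is constant on $H$-cells. For each $H'$-cell, it induces a bijection from the set of $H$-cells in it onto $\IZ^d\times\IZ_k$.
\item For each finite $F\subset\IZ^d\times\IZ_k$ there is $t<\infty$ such that, whenever $x,x'$ lie in one $H'$-cell and $y(x')-y(x)\in F$, the $H$-cell of $x'$ contains a point at distance at most $t$ from $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on $E=W(H')/W(H)$ through a finite group. Fix an invariant Euclidean norm on $E$. The module $\fg$ is a sum of finite-dimensional representations of finite groups, so it is semisimple. Hence the quotient map $W(H')\to E$ extends to an equivariant linear map $\pr:\fg\to E$. Fix $l$ with $H'\subset\Gamma_l$.

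\smallskip
{\em Step 1: an affine action.} We construct a cocycle $b:\Gamma\to E$, that is, a map with $b(\gamma\delta)=b(\gamma)+\Ad(\gamma)b(\delta)$, such that
$$b|H=0\qquad\mbox{and}\qquad b|P_m=\pr\circ\log|P_m\ \mbox{ for all }m\ge l.$$
Note that a cocycle vanishing on a subgroup of finite index is a coboundary. Indeed, the associated affine action has a finite orbit, whose barycenter is fixed.

For $m\ge l$ the group $P_m$ acts trivially on $E$, so all coboundaries vanish on $P_m$. The map $\pr\circ\log|P_m$ is a $\Gamma_m$-equivariant homomorphism. Since $\Gamma_m/P_m$ is finite and $E$ is a rational vector space, $H^2(\Gamma_m/P_m,E)=0$. By the inflation--restriction sequence, this homomorphism extends to a cocycle $b_m:\Gamma_m\to E$.

The difference $b_{m+1}|\Gamma_m-b_m$ vanishes on $P_m\cap P_{m+1}$, so it is a coboundary. Correcting $b_{l+1},b_{l+2},\dots$ successively by coboundaries, we make each of them extend the previous one. Let $b$ be their union. It vanishes on $H\cap P_l$, since $\log H\subset W(H)$. Subtracting one more coboundary gives $b|H=0$.

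The formula $\gamma*e=b(\gamma)+\Ad(\gamma)e$ defines an isometric affine action on $E$. The map $\psi:X\to E$, $\psi(\gamma\theta)=b(\gamma)$, is well defined, equivariant and constant on $H$-cells. Since $\|\psi(\gamma x)-\psi(\gamma\theta)\|=\|\psi(x)\|$ and balls in $X$ are finite, $\psi$ is coarse for the norm of $E$.

\smallskip
{\em Step 2: counting cells.} The subgroup $M=H'\cap P_l$ is normal and of finite index in $H'$. It acts on $E$ by translations, and these form a lattice $L_0=b(M)$. The kernel of $b|M$ is
$$M_0=\{a\in M:\log a\in W(H)\}.$$
It is normal in $H'$, and by \eqref{e:index} it contains $H\cap M$ with finite index.

The group $M$ has finitely many orbits on the set $H'/H$ of $H$-cells in $H'\theta$. The stabilizer in $M$ of each of these cells is an $H'$-conjugate of $H\cap M$, so it has finite index in $M_0$. Hence $\psi$ maps each orbit onto a coset of $L_0$, with a constant finite multiplicity. For $e\in E$, let $\mu(e)$ be the number of $H$-cells in $H'\theta$ on which $\psi=e$. We have shown that $\mu$ is finite-valued, $L_0$-periodic and supported on finitely many cosets of $L_0$.

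The intersection $L=\bigcap_{\gamma\in\Gamma}\Ad(\gamma)L_0$ of finitely many lattices is an invariant lattice. Put
$$k=\sum_{e+L\in E/L}\mu(e)\in\IN.$$
The counting function of the $H'$-cell $\gamma H'\theta$ is $e\mapsto\mu(\gamma^{-1}*e)$. Since $L$ is invariant, this function is again $L$-periodic, and its sum over $E/L$ is again $k$.

\smallskip
{\em Step 3: the map $y$.} Choose a bounded fundamental domain $D\ni0$ for $L$ in $E$. By Step~2, for each $\ell\in L$, each $H'$-cell contains exactly $k$ of the $H$-cells that $\psi$ maps into $\ell+D$. Label these by the elements of $\IZ_k$, giving the label $0$ to $H\theta$. Define $y(x)\in L\times\IZ_k$ to be the pair consisting of the $\ell$ with $\psi(x)\in\ell+D$ and the label of the $H$-cell of $x$. Identify $L$ with $\IZ^d$. Then $y$ is coarse and satisfies (1).

In the situation of (2), $\|\psi(x')-\psi(x)\|$ is bounded by a constant depending only on $F$. Write $x=\gamma\theta$. Then $\gamma^{-1}x'\in H'\theta$, and $\|\psi(\gamma^{-1}x')\|$ is bounded by the same constant. By Step~2, only finitely many $H$-cells in $H'\theta$ satisfy this bound. Take $t$ so large that each of them meets the $t$-ball around $\theta$.
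\end{proof}

By Lemma~\ref{l:adm} we can choose admissible subgroups $U=H_0\subset H_1\subset\cdots$ with $\Gamma_n\subset H_n$. Applied to the pair $H_{n-1}\subset H_n$, Lemma~\ref{l:coord} gives a map $y_n:X\to\IZ^{d_n}\times\IZ_{k_n}$. Observe that $\sum_nd_n=\dim\fg$, and that $k_n=[H_n:H_{n-1}]$ if $d_n=0$.

\begin{theorem}\label{t:fact}
The map $y=(y_n)_{n\in\IN}:X\to\bigoplus_{n\in\IN}(\IZ^{d_n}\times\IZ_{k_n})$ is a coarse isomorphism.
\end{theorem}

\begin{proof}
Let $B_n$ be the sum of the first $n$ summands. For $i>n$, the map $y_i$ is constant on each $H_n$-cell and vanishes on $H_n\theta$. By induction and Lemma~\ref{l:coord}(1), $y$ maps each $H_n$-cell bijectively onto a coset of $B_n$, and maps $H_n\theta$ onto $B_n$. Thus $y$ is a bijection under which $H_n$-cells correspond to cosets of $B_n$.

Points at distance at most $n$ lie in one $H_n$-cell, and $y_1,\dots,y_n$ are coarse. So $y$ is coarse.

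For the inverse, we show by induction on $n$ that the set
$$\{(x,x'):y(x')-y(x)\in F\}$$
is controlled for each finite $F\subset B_n$. This is trivial for $n=0$. Let $n\ge1$, and take a pair $(x,x')$ in this set. Its points lie in one $H_n$-cell. By Lemma~\ref{l:coord}(2), the $H_{n-1}$-cell of $x'$ contains a point $x''$ with $d(x,x'')\le t$, where $t$ depends only on $F$. The difference $y(x')-y(x'')$ lies in $B_{n-1}$. Since $y$ is coarse, it also lies in a finite set depending only on $F$. The inductive hypothesis bounds $d(x'',x')$, and hence $d(x,x')$.
\end{proof}

\section{Proofs of Theorems~\ref{t:mchar} and \ref{t:mclass}}\label{s:metric}

We first record both results for an arbitrary closed transitive group $\Gamma$.

\begin{proposition}\label{p:equiv}
Each of the conditions {\rm(1)--(3)} of Theorem~\ref{t:mchar} is equivalent to each of the following:
\begin{itemize}
\item[(a)] every $Q_n$ has finite index in $\Gamma$;
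\item[(b)] every $Q_n$ has finitely many orbits on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) and (a)$\Rightarrow$(b) are immediate. Theorem~\ref{t:nec} gives (3)$\Rightarrow$(a), Proposition~\ref{p:orbits} gives (b)$\Rightarrow$(a), and Theorem~\ref{t:fact} gives (a)$\Rightarrow$(1).
\end{proof}

\begin{proposition}\label{p:form}
Assume these conditions, and put $r=\dim\fg$.
\begin{enumerate}
\item If $r=\w$, then $X\cong\IZ^{(\w)}$.
\item If $r<\w$, then there is an open subgroup $H$ that is a subgroup of finite index in $\Gamma_m$ for all large $m$. One may take $H=\Gamma_n$ for any large $n$, and $H=U$ if $r=0$.
\item Let $H$ be any subgroup as in {\rm(2)}, with $H=U$ if $r=0$. Then $X\cong\IZ^r\times\IZ_\phi$, where $\phi(p)=\sup_mv_p([\Gamma_m:H])$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{t:fact}, $X\cong\IZ^{(r)}\oplus\bigoplus_n\IZ_{k_n}$. Theorem~\ref{t:BCRZ} then gives (1). If $\fg_n=\fg$, then $\Gamma_n$ has finite index in every $\Gamma_m$, $m\ge n$, by \eqref{e:index}. This gives (2).

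For (3), choose $j$ with $H\subset H_j$ and $W(H_j)=\fg$, taking $j=0$ if $r=0$. For $n\ge j$ we have
$$[H_n:H]=[H_j:H]\,k_{j+1}\cdots k_n.$$
The chains $(H_n)$ and $(\Gamma_m)$ are cofinal in each other. So $\phi$ is almost equal, in the sense of $=^*$, to the function $p\mapsto\sum_nv_p(k_n)$, and the two functions are equal if $r=0$. Apply Theorem~\ref{t:BCRZ} again.
\end{proof}

Now take $\Gamma=\Iso(X)$. Each $X_n$ is large scale connected, and each large scale connected subset of $X$ lies in some $X_n$. So condition (b) says that $X$ is almost shift-homogeneous. This proves Theorem~\ref{t:mchar}.

Asymptotic dimension is a coarse invariant, and for countable abelian groups it equals the free rank \cite{DS}. Hence $\asdim X=r$ in Proposition~\ref{p:form}. If $r<\w$, then $s(X)$ exists by part (2) of that proposition, and $s(X)=0$ if $r=0$. Let $H$ be the stabilizer of the $s(X)$-component of $\theta$. Then $[\Gamma_m:H]$ is the number of $s(X)$-components in $X_m$, so $\phi=\phi_X$. This proves the first part of Theorem~\ref{t:mclass}. The second part follows from Theorem~\ref{t:BCRZ}.

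\section{Proofs of Theorems~\ref{t:char} and \ref{t:class}}\label{s:groups}

Give the countable group $G$ a left-invariant metric with finite balls, and take $X=\Gamma=G$ and $\theta=1$. The subgroups $\Gamma_n$ are finitely generated and exhaust $G$. By \eqref{e:Q}, $Q_n=Q(\Gamma_n)$. So condition (a) of Proposition~\ref{p:equiv} says that $G$ has large quasi-centralizers, and the equivalences of Theorem~\ref{t:char} follow. For such a group and a finitely generated subgroup $H$, the subgroup $H\cap Q(H)$ is finitely generated and has finite conjugacy classes. Its center therefore has finite index in it, and so in $H$. This completes the proof of Theorem~\ref{t:char}.

It follows that $\Gamma_n$ has a free abelian subgroup of finite index, necessarily of rank $\dim\fg_n$. Hence $r_0(G)=\dim\fg$. If $r_0(G)$ is finite, the subgroups $H$ allowed in Proposition~\ref{p:form}(3) are exactly the base subgroups, and $\phi=\phi_{G/H}$. Thus
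$$G\cong\IZ^{(\w)}\ \mbox{ if }r_0(G)=\w,\qquad G\cong\IZ^{r_0(G)}\times\IZ_{\phi_{G/H}}\ \mbox{ otherwise}.$$
Having large quasi-centralizers is invariant under coarse equivalence by Theorem~\ref{t:char}. So is finite generation, which amounts to large scale connectedness. Theorem~\ref{t:class} now follows by applying Theorems~\ref{t:BHZ} and \ref{t:BCRZ} to the abelian groups displayed above.

\begin{example}\rm
Let $G=\big(\bigoplus_p\IZ[\zeta_p]\big)\rtimes\langle t\rangle$, where $t$ has infinite order and multiplies the $p$-th summand by a primitive $p$-th root of unity $\zeta_p$. The quasi-centralizer of a finitely generated subgroup contains the direct sum and a positive power of $t$. Hence $G\cong\IZ^{(\w)}$, although no subgroup of finite index in $G$ is locally finite-by-abelian.

The restricted wreath product $\IZ\wr\IZ_2^{(\w)}$ is locally abelian-by-finite. The quasi-centralizer of one coordinate copy of $\IZ$ is the direct sum of all the copies, which has infinite index. So this group is not coarsely equivalent to an abelian group.
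\end{example}

\section{Proof of Theorem~\ref{t:ab}}\label{s:ab}

We begin with a normal form. It uses coordinates along a transfinite chain of subgroups, as in \cite{PS}; here the factors are cyclic, so that carrying can be controlled by finite sets.

\begin{lemma}\label{l:normal}
For every abelian group $A$ and every choice of $F_A$, we have $A\cong\IZ^{(r_0(A))}\oplus\IZ_{\phi_A}$.
\end{lemma}

\begin{proof}
Build a continuous increasing chain of subgroups from $0$ to $A$, with $A_{\alpha+1}=\langle A_\alpha,a_\alpha\rangle$. First adjoin the elements of a basis of $F_A$. Then pass through the primary components of $A/F_A$ by steps of prime index. The direct sum $C$ of the cyclic groups $A_{\alpha+1}/A_\alpha$ is isomorphic to $\IZ^{(r_0(A))}\oplus\IZ_{\phi_A}$. Let $e_\alpha\in C$ be the class of $a_\alpha$.

Each $x\in A$ is uniquely a finite sum $\sum n_\alpha a_\alpha$, where $n_\alpha\in\IZ$ at infinite steps and $0\le n_\alpha<p$ at steps of index $p$. So $c(x)=\sum n_\alpha e_\alpha$ defines a bijection $c:A\to C$. Adding $e_\alpha$ to the argument changes the value of $c^{-1}$ by $a_\alpha$ or by $(1-p)a_\alpha$. Hence $c^{-1}$ is coarse.

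Put $\Delta(a)=\{c(x+a)-c(x):x\in A\}$. The elements $a$ for which $\Delta(a)$ is finite form a subgroup. At an infinite step, $\Delta(a_\alpha)=\{e_\alpha\}$. At a step of index $p$,
$$\Delta(a_\alpha)\subset\{e_\alpha\}\cup\big(e_\alpha+\Delta(pa_\alpha)\big),\qquad\mbox{and }pa_\alpha\in A_\alpha.$$
By transfinite induction, $\Delta(a)$ is finite for all $a\in A$. So $c$ is coarse.
\end{proof}

Next let $f:G\to H$ and $h:H\to G$ witness a coarse equivalence of arbitrary groups. Call a pair of subgroups $G'\subset G$, $H'\subset H$ {\em matched} if $f(1)\in H'$, $h(1)\in G'$, and
$$f(xG')\subset f(x)H',\quad h(yH')\subset h(y)G',\quad hf(x)\in xG',\quad fh(y)\in yH'$$
for all $x\in G$ and $y\in H$. Call $G'$ {\em commensurated} if each coset $xG'$ lies in $G'D$ for some finite set $D$. Equivalently, $G'\cap xG'x^{-1}$ has finite index in $xG'x^{-1}$ for all $x\in G$.

\begin{lemma}\label{l:match}
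\begin{enumerate}
\item For an infinite cardinal $\lambda$, any subsets of $G$ and $H$ of cardinality at most $\lambda$ are contained in matched subgroups of cardinality at most $\lambda$. The union of an increasing chain of matched pairs is matched.
\item For a matched pair, $f$ restricts to a coarse equivalence $G'\to H'$, which is a coarse isomorphism if $h=f^{-1}$. It also induces a bijection $G/G'\to H/H'$, which is a coarse isomorphism if the groups are abelian.
\item For a matched pair, $G'$ is commensurated if and only if $H'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair is matched exactly when the following conditions and their symmetric versions hold: $G'$ contains the finite set $\{h(1)\}\cup\{x^{-1}hf(x):x\in G\}$, and for each $a\in G'$ the group $H'$ contains the finite set $\{f(x)^{-1}f(xa):x\in G\}$. Closing under these conditions and the group operations proves (1).

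For (2), note that $f(G')\subset H'$ and $h(H')\subset G'$, and that the maps induced by $f$ and $h$ on cosets are mutually inverse. In the abelian case the induced maps are coarse, since finite subsets of the quotients lift to finite sets.

For (3), every left coset of $H'$ has the form $f(x)H'$. Suppose that $xG'\subset G'D$ with $D$ finite. Then $h(f(x)H')\subset G'D$, so $fh(f(x)H')\subset H'D'$ for a finite set $D'$. As $fh$ is close to the identity, $f(x)H'\subset H'D''$ for a finite set $D''$. The converse is symmetric.
\end{proof}

{\em The ``only if'' parts.} Let $A$ and $B$ be coarsely equivalent. We use the following observation. Let $c:C\to D$ be a coarse isomorphism of abelian groups, with $C$ a torsion group, and let $z\in D$. The finite set $\{c^{-1}(y+z)-c^{-1}(y):y\in D\}$ generates a finite subgroup $C_0$, and $c(C_0)$ is invariant under adding $z$. So the order of $z$ divides $|C_0|$. Thus $D$ is a torsion group, and it has no element of prime order $p$ unless $C$ has one.

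Let $\lambda\ge r_0(A)$ be an infinite cardinal. Take a matched pair $(A',B')$ of cardinality at most $\lambda$ with $F_A\subset A'$. Then $A/A'$ is a torsion group, and hence so is $B/B'$. Therefore $r_0(B)\le\lambda$.

Suppose in addition that $\phi_A(p)\le\lambda$. We can then choose the pair so that $F_B\subset B'$ and $A'/F_A$ contains the $p$-component of $A/F_A$. Now $A/A'$ has no element of order $p$, and hence neither has $B/B'$. So $B'/F_B$ contains the $p$-component of $B/F_B$, and $\phi_B(p)\le\lambda$. By symmetry,
\begin{equation}\label{e:big}
\begin{aligned}
\max\{\w,r_0(A)\}&=\max\{\w,r_0(B)\},\\
\max\{\w,r_0(A),\phi_A(p)\}&=\max\{\w,r_0(B),\phi_B(p)\}.
\end{aligned}
\end{equation}

To compare the countable values, take a countable matched pair with $r_0(A')=\min\{\w,r_0(A)\}$ and $r_0(B')=\min\{\w,r_0(B)\}$. Theorem~\ref{t:BHZ} and \eqref{e:big} give $r_0(A)=r_0(B)=r$. If $A$ is finitely generated, we may take $A'=A$. Then $B'=B$ by Lemma~\ref{l:match}(2), and $B$ is finitely generated by Theorem~\ref{t:BHZ}. This proves the necessity of the conditions for coarse equivalence, and of condition (1).

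Finally, suppose that $A\cong B$ and $r<\w$. Take a countable matched pair so large that $F_A\subset A'$, $F_B\subset B'$, $\phi_{A'/F_A}=\min\{\w,\phi_A\}$ and $\phi_{B'/F_B}=\min\{\w,\phi_B\}$. By Theorem~\ref{t:BCRZ}, these two functions are equal if $r=0$ and almost equal if $r>0$. By \eqref{e:big}, $\phi_A$ and $\phi_B$ agree wherever either is uncountable. This gives (2) and (3).

\smallskip
{\em The ``if'' parts.} By Lemma~\ref{l:normal} it suffices to compare the groups $\IZ^{(r)}\oplus\IZ_\phi$. Case (2) is immediate. The same lemma, applied to suitable subgroups of $\IZ^{(r)}$, shows that $\IZ^{(r)}\cong\IZ^{(r)}\oplus\IZ_\chi$ in two situations:
\begin{itemize}
\item $0<r<\w$ and $\IZ_\chi$ is finite; use the subgroup $|\IZ_\chi|\,\IZ\oplus\IZ^{r-1}$;
\item $r\ge\w$ and $\chi$ is constantly $r$; use the subgroup $\bigoplus_p(p\IZ)^{(r)}\subset\bigoplus_p\IZ^{(r)}$.
\end{itemize}
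These settle cases (3) and (1), respectively.

It remains to treat coarse equivalence for finite $r$. Finitely generated groups are covered by Theorem~\ref{t:BHZ}. Otherwise write $\IZ_{\phi_A}$ as $\IZ_{\min\{\w,\phi_A\}}\oplus\IZ_\chi$, where $\chi$ equals $\phi_A$ at its uncountable values and is $0$ elsewhere. By assumption, $B$ yields the same function $\chi$. The first summands for $A$ and $B$ are countably infinite torsion groups, so they are coarsely equivalent by Theorem~\ref{t:BHZ}. This completes the proof.

\section{Proof of Theorem~\ref{t:many}}\label{s:many}

We encode stationary sets by ladder systems, in the manner of Eklof's invariant of almost free groups \cite{EM}. For each nonzero limit ordinal $\alpha<\w_1$, fix an increasing sequence $(\eta_\alpha(n))_{n\in\w}$ cofinal in $\alpha$. Let $S$ be a stationary set of such ordinals.

Let $V$ and $Z$ be vector spaces over $\IZ_2$ with bases $\{v_\beta:\beta<\w_1\}$ and $\{z_{\alpha,n}:\alpha\in S,\ n\in\w\}$. Define a bilinear map $b:V\times V\to Z$ by $b(v_\alpha,v_{\eta_\alpha(n)})=z_{\alpha,n}$ for $\alpha\in S$, and by $0$ on all other pairs of basis vectors. Let $G_S$ be the set $V\times Z$ with the product
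$$(v,z)(v',z')=(v+v',z+z'+b(v,v')).$$
This group has cardinality $\w_1$, exponent $4$ and nilpotency class $2$. In particular, it is locally finite.

For $\delta<\w_1$, let $V_\delta$ and $Z_\delta$ be spanned by the $v_\beta$ with $\beta<\delta$ and by the $z_{\alpha,n}$ with $\alpha<\delta$, respectively. The sets $G_{S,\delta}=V_\delta\times Z_\delta$ form a continuous chain of countable subgroups with union $G_S$.

\begin{claim}\label{c:S}
The subgroup $G_{S,\delta}$ is commensurated if and only if $\delta\notin S$.
\end{claim}

\begin{proof}
Conjugation by $x=(w,z)$ multiplies $(v,z')$ by $(0,b(v,w)+b(w,v))$. For $v\in V_\delta$ we have $b(v,w)\in Z_\delta$. So the index of $G_{S,\delta}\cap xG_{S,\delta}x^{-1}$ in $xG_{S,\delta}x^{-1}$ is the cardinality of the image of the linear map
$$V_\delta\to Z/Z_\delta,\qquad v\mapsto b(w,v)+Z_\delta.$$
For $w=v_\alpha$ this map is zero unless $\alpha\in S$ and $\alpha\ge\delta$. In that case its rank is the number of $n$ with $\eta_\alpha(n)<\delta$, which is infinite exactly when $\alpha=\delta$. The claim follows by linearity in $w$.
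\end{proof}

Suppose that $G_S$ is coarsely equivalent to a group $H$. Coarse equivalences of groups are finite-to-one, so $|H|=\w_1$. Let $(H_\delta)_{\delta<\w_1}$ be a continuous chain of countable subgroups with union $H$. By Lemma~\ref{l:match}(1), the pair $(G_{S,\delta},H_\delta)$ is matched for all $\delta$ in a closed unbounded set. For these $\delta$, Lemma~\ref{l:match}(3) and Claim~\ref{c:S} show that $H_\delta$ is commensurated if and only if $\delta\notin S$.

Since $S$ is stationary, some $H_\delta$ is not commensurated. So $H$ is not abelian. If $H=G_{S'}$, we may take $H_\delta=G_{S',\delta}$, and conclude that $S$ and $S'$ agree on a closed unbounded set.

By Ulam's theorem, the nonzero countable limit ordinals can be partitioned into $\w_1$ stationary sets. The unions of nonempty subfamilies of this partition are $2^{\w_1}$ stationary sets, no two of which agree on a closed unbounded set. The corresponding groups $G_S$ have all the required properties.

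\end{document}
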